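\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\def\vx{\mathbf x}

\begin{document}

\title{A Merging Strategy for the Manickam--Mikl\'os--Singhi Problem Below $4k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Manickam--Mikl\'os--Singhi Conjecture, now a theorem, says that $n\ge 4k$ real numbers with nonnegative sum have at least $\binom{n-1}{k-1}$ nonnegative $k$-sums.
For large $k$ this was known to persist for $n\ge(4-\delta)k$ with an unspecified $\delta>0$, and Hartke and Stolee predict a threshold near $3.148k$.
We prove the bound, and the uniqueness of the extremal family, for all $n\ge 3.5k$ when $k$ is large.
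The proof passes to weighted Bernoulli sums, where merging two variables allows an induction.
\end{abstract}

\section{Introduction}

Suppose that $x_1,\dots,x_n$ have nonnegative sum. How few of the $\binom nk$ sums of $k$ terms can be nonnegative?
If $x_1=n-1$ and all other terms are $-1$, then there are $\binom{n-1}{k-1}$ such sums.
Let $f(k)$ be the least integer such that no sequence of length $n\ge f(k)$ with nonnegative sum has fewer.
Manickam, Mikl\'os, and Singhi~\cite{MM,MS} conjectured that $f(k)\le 4k$.

Three terms equal to $-(n-3)$ and $n-3$ terms equal to $3$ give only $\binom{n-3}{k}$ nonnegative $k$-sums when $n>3k$.
Hartke and Stolee~\cite{HS} computed $f(k)=3k+2$ for $4\le k\le 7$ and proposed that this example determines $f(k)$.

\begin{conjecture}[Hartke--Stolee~\cite{HS}]\label{conj:hs}
For $k\ge3$, $f(k)$ is the least $n>3k$ with $\binom{n-3}{k}\ge\binom{n-1}{k-1}$. In particular, $f(k)/k\to 3.1478\ldots$.
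\end{conjecture}

Alon, Huang, and Sudakov~\cite{AHS} proved $f(k)\le 33k^2$, and Chowdhury, Sarkis, and Shahriari~\cite{CSS} reduced this to $8k^2$. Pokrovskiy~\cite{P} proved $f(k)\le10^{46}k$.
The bound $f(k)\le 4k$ was established in 2026 by Fan and Chen~\cite{FC}, by Iarovikova, Kupavskii, and Tian~\cite{IKT}, and by Wen and Lv~\cite{WL}.
Wen and Lv also obtained the best bound so far: the conclusion holds for $n\ge(4-\delta)k$ and large $k$, for some absolute constant $\delta>0$.
We lower the constant to $7/2$.

\begin{theorem}\label{thm:main}
There is an integer $k_0$ such that the following holds for $k\ge k_0$ and $n\ge 7k/2$.
If $x_1\ge\dots\ge x_n$ have nonnegative sum, then at least $\binom{n-1}{k-1}$ of their $k$-sums are nonnegative.
Equality holds only when the nonnegative $k$-sums are exactly those containing $x_1$.
Hence $f(k)\le\lceil 7k/2\rceil$ for $k\ge k_0$.
\end{theorem}

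This closes more than half of the gap between $4$ and $3.1478\ldots$, but it does not prove Conjecture~\ref{conj:hs}.
Most of the work concerns the independent version of the problem, a limit considered by Cs\'oka~\cite{Cs}.

\begin{theorem}\label{thm:bern}
Let $1/4\le p\le 2/7$, and let $\xi_1,\dots,\xi_m$ be independent Bernoulli variables with mean $p$.
For all real $w_1,\dots,w_m$,
\[
\P\Big(\sum_i w_i\xi_i\ge p\sum_i w_i\Big)\ge p .
\]
\end{theorem}

Milojevi\'c and Sudakov~\cite{MiS} conjectured this inequality for positive weights and all $p\le1/3$.
It was known for $p\le 1/4+\eta$ with an unspecified $\eta>0$~\cite{WL}, so their conjecture now holds for all $p\le2/7$.

Section~\ref{sec:tools} collects tail inequalities. The first three lemmas there adapt tools from \cite{FC,IKT,WL}, as we indicate.
The main new step is in Section~\ref{sec:merge}. There we compare a sum with the shorter sum obtained by identifying two of its variables, and we treat small weights by a Fourier estimate.
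Section~\ref{sec:transfer} returns to $k$-sums, and Section~\ref{sec:end} discusses the remaining range.

\subsection{Preliminaries}

We quote three results.

\begin{theorem}[Fan--Chen~\cite{FC}, Wen--Lv~\cite{WL}]\label{thm:4k}
The conclusions of Theorem~\ref{thm:main} about $x_1,\dots,x_n$ hold for all $k\geq 1$ and $n\ge4k$.
\end{theorem}

\begin{lemma}[Iarovikova--Kupavskii--Tian {\cite[inequality (5)]{IKT}}]\label{lma:ikt}
If $k\ge2$ and $N\ge 2k$ real numbers have nonnegative sum, then a proportion at least $\frac{k(N-k-1)}{N(N-1)}$ of their $k$-sums are nonnegative.
\end{lemma}

\begin{lemma}[Esseen~\cite{E}]\label{lma:esseen}
There is an absolute constant $C_0$ such that, for independent $Y_i$ with symmetrizations $\tilde Y_i$ and any $\lambda>0$,
\[
\P\Big(\Big|\sum_i Y_i\Big|\le\lambda\Big)\le C_0\Big(\sum_i\E\min\{\tilde Y_i^2/\lambda^2,1\}\Big)^{-1/2}.
\]
\end{lemma}

For $0<p\le1/2$, write $q=1-p$, $\rho=p/q$, $R=q/p$, and $\eta_i=\xi_i-p$.
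A \emph{$p$-sum} is a finite sum $T=\sum_i w_i\eta_i$ with real \emph{weights} $w_i$. Note that $-T$ is also a $p$-sum.
The \emph{height} of a term is its larger value, which is $qw_i$ if $w_i\ge0$ and $p|w_i|$ otherwise.

We identify an outcome with the set $A=\{i:\xi_i=1\}$.
Given $A$, let $B$ contain each index outside $A$ independently with probability $\rho$.
The pair $(A,B)$ is exchangeable, and
\begin{equation}\label{eq:AB}
T(B)=-\rho\,T(A)+V,
\end{equation}
where, given $A$, the variable $V$ is a sum of the same type with parameter $\rho$.
Define $(K\varphi)(A)=\E[\varphi(B)\mid A]$ and $L=\sum_i(I-\E_i)$, where $\E_i$ averages over $\xi_i$.
The products of $j$ distinct $\eta_i$, for $j\geq 0$, form an orthogonal basis. On these products $K$ and $L$ have eigenvalues $(-\rho)^j$ and $j$.

\section{Tail Inequalities}\label{sec:tools}

\subsection{Disjoint Pairs}

The following spectral estimate appears in various forms in \cite{FC,IKT,WL}.

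\begin{lemma}\label{lma:spectral}
Let $0<\rho\le1/2$. Let $K$ be a self-adjoint operator on the functions on a finite probability space. Suppose that $K$ fixes constants and that its eigenvalues on mean-zero functions lie in $[-\rho,\rho^2]$.
Let $\varphi,\psi$ take values in $[0,1]$ and satisfy
\[
\varphi\psi=0,\qquad \E\varphi=\beta>0,\qquad \E\psi\le\rho\beta,\qquad \langle\varphi,K\psi\rangle\ge c\rho\beta .
\]
If $\rho\le2/5$ and $c\ge3/5$, then $\beta\ge0.194$.
If these two conditions hold up to $o(1)$, then $\beta\ge0.194-o(1)$.
\end{lemma}

\begin{proof}
Let $\omega=\rho(1-\rho)/2$. On mean-zero functions $K+\omega I$ has norm at most $\rho(1+\rho)/2$.
Since $\varphi\psi=0$, we have $\langle\varphi,K\psi\rangle=\langle\varphi,(K+\omega I)\psi\rangle$.
Separate the means, apply Cauchy--Schwarz, and divide by $\rho\beta$ to get
\[
c\le(1+\omega)\beta+\tfrac{1+\rho}{2}\sqrt{\rho(1-\beta)(1-\rho\beta)} .
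\]
The right side is continuous and increases with $\rho$.
At $\rho=2/5$ it is at most $1.12\beta+0.4428(1-0.7\beta)$, which is less than $3/5$ when $\beta\le0.194$.
\end{proof}

\subsection{Overshoots}

For a $p$-sum $T$ with variance $\sigma^2$, and for real thresholds $y$ and $z$, we write
\[
F=\P(T\ge y),\qquad U=\E(T-y)_+,\qquad G=\P(T<-z),\qquad D=\E(-T-z)_+ .
\]
The next lemma is the product-space form of \cite[Corollary 8]{IKT}, with the same proof.

\begin{lemma}\label{lma:pospart}
For $p\le1/2$ we have $pq\,\E(T-y)_+^2\le U^2+pyU$.
Consequently $\P(T\ge0)\ge pq$, and
\begin{equation}\label{eq:pospart}
U(pq-F)\le pyF\qquad\text{when }y\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge1$ we have $pj+q^2(1-(-\rho)^j)\ge1$, with equality for $j=1,2$.
Thus $\varphi=(T-y)_+$ satisfies
\[
\E\varphi^2-U^2\le p\langle\varphi,L\varphi\rangle+q^2\langle\varphi,(I-K)\varphi\rangle .
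\]
Wherever $\varphi>0$ we have $L\varphi\le LT=T$. Hence $\langle\varphi,L\varphi\rangle\le\E\varphi^2+yU$.
Also $\langle\varphi,K\varphi\rangle\ge0$. The first claim follows because $1-p-q^2=pq$.
The other two follow from $U^2\le F\,\E\varphi^2$.
\end{proof}

We next need an exchange inequality. Versions at threshold zero are central to \cite{FC,IKT,WL}, and the calculation is that of the zero-bias transformation~\cite{GR}.

\begin{lemma}\label{lma:exchange}
Suppose every term of $T$ has height at most $\Gamma$, and let $C=\Gamma+z+z/q$. Then
\begin{align}
(U-\Gamma F)(U+yF)&\le\sigma^2F^2,\label{eq:up}\\
G(\sigma^2-\Gamma z)&\le CD+D^2/(pq).\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
Discard zero weights. Let $Y_i=w_i\eta_i$ take the values $h_i>0>-l_i$, so that $h_i+l_i=|w_i|$ and $\E Y_i^2=h_il_i$.
Let $T_i=T-Y_i$ and $P_i=\P(T_i-l_i<y\le T_i+h_i)$. For every function $\varphi$,
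\[
\E[Y_i\varphi(T)]=\frac{h_il_i}{|w_i|}\,\E[\varphi(T_i+h_i)-\varphi(T_i-l_i)] .
\]
The indicator of $[y,\infty)$ gives $\E[T;T\ge y]=\sum_ih_il_iP_i/|w_i|$.
For $\varphi(t)=(t-y)_+$, the right side is at most
$h_il_i\,\P(T_i+h_i\ge y)=h_il_i(F+h_iP_i/|w_i|)$.
Summing over $i$ gives
\begin{equation}\label{eq:exch}
\E[T(T-y)_+]\le\sigma^2F+\Gamma\,\E[T;T\ge y] .
\end{equation}
That is, $\E(T-y)_+^2+yU\le\sigma^2F+\Gamma(U+yF)$.
Multiply by $F$ and use $U^2\le F\,\E(T-y)_+^2$ to obtain \eqref{eq:up}.

With $-z$ in place of $y$, inequality \eqref{eq:exch} reads
\[
\sigma^2-\E(-T-z)_+^2-zD\le\sigma^2(1-G)+\Gamma(D+zG).
\]
Lemma~\ref{lma:pospart} for $-T$ gives $\E(-T-z)_+^2\le D^2/(pq)+zD/q$, and \eqref{eq:down} follows.
\end{proof}

From now on $1/4\le p\le2/7$. Thus
\[
\tfrac13\le\rho\le\tfrac25,\qquad \tfrac52\le R\le3,\qquad pq\ge\tfrac3{16},\qquad \tfrac1q\le\tfrac75 .
\]
Eliminating $\sigma^2$ between \eqref{eq:up} and \eqref{eq:down} shows that a large upper overshoot forces a large lower overshoot. The statement is purely algebraic.

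\begin{lemma}\label{lma:balance}
Let nonnegative numbers $F,G,U,D,\sigma,y,z,\Gamma$ satisfy \eqref{eq:up} and \eqref{eq:down}, with $F\le\rho G$ and $F+G\le1$.
Suppose that $\alpha\ge\Gamma$ and $D_0\ge0$ satisfy
\begin{enumerate}
\item[(a)] $G\big[\alpha(\alpha+y)-\Gamma(\alpha+y+z)\big]\ge CD_0+D_0^2/(pq)$, and
\item[(b)] $C+2D_0/(pq)\le\frac{15}{8}(2\alpha+y-\Gamma)$.
\end{enumerate}
Then $U\le\alpha F+\frac34(D-D_0)_+$.
\end{lemma}

\begin{proof}
If $F=0$, then $U=0$ by \eqref{eq:up}. Otherwise we may assume $U=(\alpha+t)F$ with $t>0$.
By \eqref{eq:up}, $\sigma^2\ge(\alpha+t-\Gamma)(\alpha+t+y)$.
With $d=D-D_0$, inequality \eqref{eq:down} and condition (a) give $d>0$ and
\[
Gt^2+G(2\alpha+y-\Gamma)t\le\frac{d^2}{pq}+\Big(C+\frac{2D_0}{pq}\Big)d .
\]
The hypotheses give $F\le p$, so $F^2\le p\rho G\le\frac9{16}pqG$. Also $G\ge\frac52F$.
If $tF>\frac34d$, then each term on the left exceeds the corresponding term on the right, using (b) for the second term. Hence $tF\le\frac34d$.
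\end{proof}

\subsection{Small Weights}

Let $m(u)=\frac37\sin^2(\pi u)$. The maximum of $\sin^2\theta/\theta$ over $\theta>0$ is $0.7246\ldots$, so $m(u)\le u$ for $u\ge0$.
By periodicity, $m(u)\le u-1$ for $u\ge1$.

\begin{lemma}\label{lma:fourier}
If all weights of $T$ lie in $[-\frac12,\frac12]$ and $\sigma^2\ge\frac{19}{81}q^2$, then $\E\,m(y-T)\ge0.181$ for every $y$.
\end{lemma}

\begin{proof}
Let $|w|\le1/2$ and $t=4w^2$. Since $0\le\cos\pi w\le1-t$,
\[
|\E e^{2\pi iw\eta_1}|^2=1-4pq\sin^2\pi w\le1-4pq(2t-t^2).
\]
We claim this is at most $e^{-4\rho t}$. Let $\Delta(t)=e^{-4\rho t}-1+4pq(2t-t^2)$.
Then $\Delta'$ is concave and $\Delta'(0)=4\rho(2q^2-1)>0$, so the minimum of $\Delta$ on $[0,1]$ is at an endpoint.
We have $\Delta(0)=0$ and $\Delta(1)=e^{-4\rho}-(\frac{1-\rho}{1+\rho})^2\ge0$, which proves the claim.

Therefore $|\E e^{2\pi iT}|\le\exp(-8\rho\sum w_i^2)=\exp(-8\sigma^2/q^2)$, and
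$\E\,m(y-T)\ge\frac3{14}(1-e^{-152/81})>0.181$.
\end{proof}

We verify the variance hypothesis using Cantelli's inequality, which says that $\sigma^2\ge z^2G/(1-G)$ for $z\ge0$.

\section{The Merging Method}\label{sec:merge}

The following proposition supplies both the induction step for Theorem~\ref{thm:bern} and the slack needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:step}
There is an $\varepsilon>0$ with the following property.
Let $1/4\le p\le2/7$, and let $X$ be a $p$-sum whose largest weight is $w_1$.
Suppose that every $p$-sum with fewer terms than $X$ is nonnegative with probability at least $p$.
If $\P(X<0\mid\xi_1=1)\ge0.19$, then $\P(X\ge0)\ge p+\varepsilon$.
\end{proposition}

\subsection{The Proof Strategy}

Write
\[
\mu=\P(X\ge0),\qquad \beta=\P(X<0\mid\xi_1=1),\qquad \gamma=\P(X\ge0\mid\xi_1=0),
\]
so that $\mu=p(1-\beta)+q\gamma$.
Let $-b$ be the smallest weight, with $b=0$ if no weight is negative. There are four cases.
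\begin{enumerate}
\item $b\ge Rw_1$. Here $b>0$, since $X\not\equiv0$, and we scale so that $pb=1$.
\end{enumerate}
In the other cases $w_1>0$. We scale so that $w_1=1$, and then $b\le R$.
\begin{enumerate}
\item[2.] $b\ge1/2$.
\item[3.] All weights other than $w_1$ lie in $[-\frac12,\frac12]$.
\item[4.] $b\le1/2$, and the second largest weight is at least $1/2$.
\end{enumerate}
In each case all heights are at most $1$.

Suppose that no $\varepsilon$ works, and take examples $(p_j,X_j)$ with $\mu_j\le p_j+1/j$.
Let $e=\E X_+=\E X_->0$. Lemma~\ref{lma:exchange} with $y=z=0$ and $\Gamma=1$ gives
$(e-\mu)e\le\mu^2\E X^2$ and $(1-\mu)\E X^2\le e+e^2/(pq)$. Hence
\begin{equation}\label{eq:e}
e\big(1-\mu-\mu^2/(pq)\big)\le\mu .
\end{equation}
For large $j$ the factor in parentheses exceeds $1/4$. So $e$ and $\E X^2$ are bounded, as are all the quantities defined below.

Pass to a subsequence that stays in one case and subcase, and on which each of these finitely many quantities converges.
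\emph{From now on the letters denote the limits.} Thus
\begin{equation}\label{eq:fail}
\mu\le p,\qquad \gamma\le\rho\beta,\qquad \beta\ge0.19 .
\end{equation}
Every other probabilistic fact we use is an identity or a non-strict inequality that holds for all large $j$, and so holds in the limit.
In particular this is true of \eqref{eq:pospart}, \eqref{eq:up}, and \eqref{eq:down}, so Lemma~\ref{lma:balance} applies to the limits.
We derive a contradiction in each case.

Cases 2 and 4 use the merging step. Write $X=\eta_1+w\eta_2+T$, where $w$ may have either sign, and let $y_0=p(1+w)$. Define
\[
\begin{aligned}
F_0&=\P(T\ge y_0), & F_1&=\P(T\ge y_0-w),\\
G&=\P(T<y_0-1), & G_1&=\P(T<-q(1+w)).
\end{aligned}
\]
Conditioning on $\xi_2$ gives $\beta=qG+pG_1$ and $\gamma=qF_0+pF_1$.
The merged sum $(1+w)\eta_1+T$ has fewer terms than $X$, so $p(1-G_1)+qF_0\ge p$.
Together with $\gamma\le\rho\beta$, this gives
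\begin{equation}\label{eq:merge}
G_1\le RF_0,\qquad G-F_1\ge RF_0-\rho G_1\ge(R-1)F_0 .
\end{equation}

\subsection{Case 1: A Dominant Negative Weight}

By \eqref{eq:e} and \eqref{eq:fail}, $e\le p/(q-\rho)\le10/11$.
Write $X=T+1-\xi/p$, where $\xi$ is the variable with weight $-b$.
Apply Lemma~\ref{lma:exchange} to $T$ with $y=-1$, $z=1$, and $\Gamma=1$.
Then $U=1+D$, $G=1-F$, and $C\le3.4$.
Since $qF\le\mu$, we have $F\le2/5$. Since $X\le T+1$, we have $D\le e<1$.

Inequality \eqref{eq:up} says $U-F\le\sigma F$, so $\sigma\ge(3+5D)/2$. Now \eqref{eq:down} gives
\[
0.75+4.5D+3.75D^2\le\tfrac35(\sigma^2-1)\le3.4D+\tfrac{16}3D^2 .
\]
This is false for $0\le D\le1$.

\subsection{Case 2: Weights of Opposite Signs}

Use \eqref{eq:merge} with $w=-b$, so that $y_0=p(1-b)$ and $F_1\le F_0$. In particular $F_1\le\rho G$.
Apply Lemma~\ref{lma:balance} to $T$ with
\[
y=p+qb,\qquad z=q+pb,\qquad \Gamma=q,\qquad \alpha=3q/2,\qquad D_0=0 .
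\]
Here $F=F_1$. The bracket in (a) equals $q(q/2-p)(b-1/2)\ge0$.
Condition (b) holds because $C\le2.55+0.7b$ and $2\alpha+y-\Gamma\ge(12+5b)/7$.
Thus $U\le\alpha F_1+D$.

Let $U_0=\E(T-y_0)_+$, so that $U_0\le bF_0+U$.
Since $y_0+z=1$, we have pointwise
\[
T\le y_0+(T-y_0)_+-\one_{T<-z}-(-T-z)_+ .
\]
Taking expectations gives $G+D\le y_0+U_0$, and hence $G\le y_0+bF_0+\alpha F_1$. By \eqref{eq:merge},
\begin{equation}\label{eq:ell}
(R-1-b)F_0-(\alpha-1)F_1-p(1-b)\le0,\qquad\text{where }0<\alpha-1\le\tfrac18 .
\end{equation}

\emph{Suppose that $1\le b\le R$.} Then $y_0\le0$, so $F_0\ge pq$ by Lemma~\ref{lma:pospart}.
Regard the left side of \eqref{eq:ell} as an affine function of $b$, with $F_0$ and $F_1$ fixed.
At $b=1$ it is at least $\frac38F_0>0$.
From $G+F_0\le1$ and \eqref{eq:merge} we get $F_0\le\rho(1-F_1)$. So at $b=R$ it is at least
\[
q-p-\rho+(\rho-\tfrac18)F_1\ge\tfrac37-\tfrac25>0 .
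\]
This contradicts \eqref{eq:ell}.

\emph{Suppose that $1/2\le b\le1$.} Put $r=F_0/(pq)$.
By \eqref{eq:ell}, $(R-\alpha-b)F_0\le p(1-b)$. The resulting bound on $F_0$ is largest at $b=1/2$, so
\[
r\le\frac1{q(2R-3q-1)}\le\frac{49}{65}.
\]
We also have pointwise
\[
T\le y_0+(T-y_0)_+-(1-b)\one_{T<-q(1-b)}-b\,\one_{T<-z},
\]
so $bG+(1-b)G_1\le y_0+U_0$.
By \eqref{eq:merge}, $0\le G_1-G\le F_0\le p$. Therefore
\[
\beta=bG+(1-b)G_1+(b-q)(G_1-G)\le y_0+U_0+(b-\tfrac12)p=\tfrac p2+U_0 .
\]
Since $0\le y_0\le p/2$, inequality \eqref{eq:pospart} now gives
\[
\beta\le\frac17+\frac2{49}\cdot\frac r{1-r}\le\frac{15}{56}.
\]
On the other hand, $qF_0\le\gamma\le\rho\beta$ gives $r\le\beta/q^3\le343\beta/125$. Hence
\[
\beta\le\frac17+\frac{14\beta}{125-343\beta}.
\]
The right side is convex on $[0.19,15/56]$.
It is less than $0.188$ at $\beta=0.19$ and less than $0.257$ at $\beta=15/56=0.267\ldots$.
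So it is less than $\beta$ throughout this interval, a contradiction.

\subsection{Case 3: One Large Weight}

Write $X=\eta_1+T$ and take $y=p$ and $z=q$, so that $F=\gamma$ and $G=\beta$.
Let $u=p-T$ and $H=\E[u-\one_{u>1};\,u>0]$. Then $H\ge D$, and $\E u=p$ gives
\[
\beta+H=p+U .
\]
Since $\beta\ge0.19$, Cantelli's inequality gives $\sigma^2\ge\frac{19}{81}q^2$.
For $u>0$ we have $m(u)\le u-\one_{u>1}$, and always $m(u)\le\frac37$.
So Lemma~\ref{lma:fourier} gives $H\ge0.181-\frac37\gamma$.

Apply Lemma~\ref{lma:balance} with $\Gamma=q/2$, $\alpha=0.7$, and $D_0=0$.
The bracket in (a) is at least $0.665-0.6375>0$.
Condition (b) holds because $C\le2.125$ and $2\alpha+y-\Gamma\ge1.275$.
Thus $U\le0.7\gamma+\frac34H$, and so $\beta+H/4\le p+0.7\gamma$.
Inserting the lower bound on $H$ and $\gamma\le\frac25\beta$ gives $\beta\le0.356<5/14$.

Now \eqref{eq:pospart} and $\gamma\le\rho\beta$ give $U\le p^2\beta/(q^2-\beta)\le4\beta/(25-49\beta)$. Therefore
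\[
0.181\le H+\tfrac37\gamma\le\frac27-\frac{29}{35}\beta+\frac{4\beta}{25-49\beta}.
\]
The right side is convex on $[0.19,5/14]$, and its values at the endpoints are $0.1767\ldots$ and $0.1802\ldots$.
This is a contradiction.

\subsection{Case 4: Two Large Positive Weights}

Use \eqref{eq:merge} with $w\in[\frac12,1]$ the second largest weight.
Take $y=y_0$, $z=1-y$, and $\Gamma=qw$, and let $u=y-T$. Then
\[
F=F_0=\P(u\le0),\qquad G=\P(u>1),\qquad G_1=\P(u>1+w)\le D/w .
\]
Let $G'=1-F_1=\P(u>w)$, $\kappa=(G+G'-1)/2$, and $\delta=y-1/2$. Then \eqref{eq:merge} says
\begin{equation}\label{eq:kappa}
2\kappa\ge RF-\rho G_1\ge(R-1)F\ge0 .
\end{equation}
Since $F_1\ge F$, it also gives $F\le\rho G$.

Define $\Lambda(u)=u-\frac12\one_{u>w}-\frac12\one_{u>1}$ for $u>0$, and $\Lambda(u)=0$ for $u\le0$.
Then $\Lambda\ge0$. Let $H=\E\Lambda(u)$. Since $\E u=y$,
\begin{equation}\label{eq:H}
\kappa+H=\delta+U,\qquad H\ge D+(w-\tfrac12)(G'-G).
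\end{equation}
We first show that $H$ is small, and then that the weights of $T$ force it to be larger.

\medskip\noindent\textbf{An upper bound on $H$.}
Apply Lemma~\ref{lma:balance} with $\alpha=1$ and $D_0=0$.
The bracket in (a) is $1+p+pw-2qw\ge0$.
Condition (b) holds because $C\le2.25$ and $2\alpha+y-\Gamma\ge1.625$.
Thus $U\le F+\frac34D$.
Adding the two lower bounds on $2\kappa$ in \eqref{eq:kappa} and using $G_1\le2D$ gives $\kappa\ge F-D/5$.
Now \eqref{eq:H} yields
\[
0\le(w-\tfrac12)(G'-G)\le\delta .
\]
Hence $y\ge1/2$ and $w\ge3/4$. Also
\[
\delta\le\tfrac27(w-\tfrac34)\le\tfrac17(w-\tfrac12),
\]
so $G'-G\le1/7$. Since $G+G'\ge1$, we have $G\ge3/7$ and $G'\ge1/2$.

Apply Lemma~\ref{lma:balance} again, with $\alpha=5/4$ and $D_0=5/56$.
Now $C\le q+\frac12+\frac1{2q}\le\frac{23}{12}$, and the bracket in (a) is at least $\frac54\cdot\frac74-\frac34\cdot\frac94=\frac12$.
So (a) follows from
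\[
\tfrac{23}{12}D_0+\tfrac{16}3D_0^2=0.2136\ldots<\tfrac37\cdot\tfrac12 .
\]
In (b) the left side is less than $3$ and the right side exceeds $4$.
By \eqref{eq:kappa}, $\kappa\ge\frac54F-\frac15G_1$. So \eqref{eq:H} gives
\[
D\le H\le\delta+\tfrac15G_1+\tfrac34(D-D_0)_+ .
\]
We have $G_1\le D+1-w$ and $\delta+\frac15(1-w)\le\frac1{14}=\frac45D_0$.
Therefore $\frac45(D-D_0)\le\frac34(D-D_0)_+$, which forces $D\le D_0$.
Finally $G_1\le\frac43D\le\frac43H$, and we obtain
\begin{equation}\label{eq:Hsmall}
H\le\tfrac{15}{11}\delta\le\tfrac{15}{154}<0.098,\qquad G_1\le\tfrac5{42}.
\end{equation}
The pointwise estimates below need only $w\ge0.74$, so they hold for all large $j$.

\medskip\noindent\textbf{Subcase 4a: all weights of $T$ lie in $[-\frac12,\frac12]$.}
Since $T$ has fewer terms than $X$ and $y\le w$, we have $G\le G'\le\P(T<0)\le q$.
By \eqref{eq:kappa} and \eqref{eq:Hsmall},
\[
F\le\rho(1-2p)+\rho^2G_1\le\tfrac6{35}+\tfrac4{25}\cdot\tfrac5{42}=\tfrac4{21}.
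\]
Since $z\ge3/7$ and $G\ge3/7$, Cantelli's inequality gives $\sigma^2\ge\frac{27}{196}>\frac{19}{81}q^2$.
We have $m\le\Lambda$ on $(0,\infty)$, because $m<0.23<\Lambda$ on $(w,1]$.
Lemma~\ref{lma:fourier} now gives $H\ge0.181-\frac37F>0.099$, contradicting \eqref{eq:Hsmall}.

\medskip\noindent\textbf{Subcase 4b: $T$ has a weight $t\in[\frac12,w]$.}
Write $T=T'+t\eta_3$ and $v=y+pt-T'$, so that $u=v-t\xi_3$.
Let $\pi_1,\pi_2,\pi_3,\pi_4$ be the probabilities that $v$ lies in
\[
(-\infty,t],\qquad(t,w],\qquad(w,w+t],\qquad(w+t,\infty),
\]
respectively. Since $\P(T'\ge0)\ge p$ and $y+pt\le w$, we have $\pi_1+\pi_2\ge p$. Moreover,
\[
F\ge p\pi_1,\qquad G_1\le\pi_4,\qquad G'=q\pi_3+\pi_4=q(1-\pi_1-\pi_2)+p\pi_4 .
\]
By \eqref{eq:kappa}, $2G'-1\ge q\pi_1-\rho\pi_4$. This rearranges to
\[
q\pi_2+(2p+\rho)\pi_4\ge3q(\pi_1+\pi_2)-(q-p).
\]
Since $2p+\rho<1$, it follows that $\pi_2+\pi_4\ge s$, where $s=3pq-q+p$.
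The function $s$ is concave in $p$, and it equals $1/16$ at $p=1/4$ and $9/49$ at $p=2/7$. Hence
\[
s>0\qquad\text{and}\qquad s\ge\tfrac{18}7(2p-\tfrac12)\ge\tfrac{18}7\delta .
\]

We have $H=\E[q\Lambda(v)+p\Lambda(v-t)]$. The expression in brackets is at least
\begin{itemize}
\item $qt$ when $t<v\le w$,
\item $q(w-\frac12)\ge p(1-t)$ when $w<v\le1$,
\item $p(1-t)$ when $1<v\le w+t$, and
\item $q(w+t-1)$ when $v>w+t$.
\end{itemize}
Also $G'\ge\frac12$ gives $p\pi_3\ge\frac13q\pi_3\ge\frac13(\frac12-\pi_4)$.
Put $c(t)=q(w+t-1)-\frac13(1-t)$, so that $0<c(t)\le qt$. Then
\[
H\ge c(t)(\pi_2+\pi_4)+\tfrac16(1-t)\ge c(t)s+\tfrac16(1-t).
\]
The last expression is affine in $t$, so we check the endpoints of $[\frac12,1]$.

At $t=1$ it is at least $\frac{15}{28}s$. This exceeds $\frac{15}{11}\delta$, because $s>0$ and $\frac{15}{28}\cdot\frac{18}7>\frac{15}{11}$.
At $t=\frac12$ we have $c(t)\ge\frac57(w-\frac34)\ge\frac52\delta$, so the expression is at least $\frac{45}7\delta^2+\frac1{12}$.
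This exceeds $\frac{15}{11}\delta$, because the difference is a quadratic with negative discriminant.
Thus $H>\frac{15}{11}\delta$, contradicting \eqref{eq:Hsmall}.

\medskip
This completes the proof of Proposition~\ref{prop:step}.\qed

\subsection{Results for Bernoulli Sums}

\begin{proof}[Proof of Theorem~\ref{thm:bern}]
Let $X$ be a $p$-sum with $\mu<p$ and with as few terms as possible. Let $w_1$ be its largest weight.
By Proposition~\ref{prop:step}, it suffices to show that $\beta\ge0.19$.
If $w_1\le0$, then $\beta\ge1-\mu>0.19$.

Otherwise scale so that $X=\eta_1+T$. Since $\mu<p$, we have $\gamma<\rho\beta$, and in particular $\beta>0$.
Let $\varphi=\one_{T<-q}$ and $\psi=\one_{T\ge p}$, which have means $\beta$ and $\gamma$.
If $T(A)<-q$, then $T(B)>p+V$ by \eqref{eq:AB}.
Lemma~\ref{lma:pospart}, with parameter $\rho$, gives $\P(V\ge0\mid A)\ge\rho(1-\rho)$.
Thus $\langle\varphi,K\psi\rangle\ge(1-\rho)\rho\beta$, and Lemma~\ref{lma:spectral} gives $\beta\ge0.194$.
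\end{proof}

\section{From Bernoulli Sums to $k$-Sums}\label{sec:transfer}

For a set $S$, write $\vx(S)=\sum_{i\in S}x_i$.
We compare a random $k$-set with independent trials using H\'ajek's coupling~\cite{H}, which Wen and Lv~\cite{WL} also use.
Sums close to zero matter here, so we couple the extreme coordinates separately.

\begin{lemma}\label{lma:couple}
Let $x_1\ge\dots\ge x_n$ have sum zero, and let $p=k/n\in[\frac14,\frac27]$.
There is a real number $a$, and a coupling of a uniform $k$-set $S$ with the $p$-sum $X=\sum_i(x_i-a)\eta_i$, such that with probability $1-o(1)$,
\[
\xi_1=\one_{1\in S}\qquad\text{and}\qquad\one_{X\ge0}=\one_{\vx(S)\ge0}.
\]
The error tends to zero as $n\to\infty$, uniformly in $\vx$ and $k$.
\end{lemma}

\begin{proof}
Let $J=\lfloor n^{1/4}\rfloor$. Let $I$ consist of the first $J$ and the last $J$ indices, and let $M=[n]\setminus I$.
Let $a$ be the average of $x_i$ over $M$, and put $w_i=x_i-a$ and $\tau^2=\sum_{i\in M}w_i^2$.
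Note that $\vx(S)=\sum_iw_i(\one_{i\in S}-p)$. As before, let $A=\{i:\xi_i=1\}$.

When the indices of $I$ are revealed one at a time, each has conditional probability $p+O(J/n)$ of lying in $S$.
So we can arrange that $S\cap I=A\cap I$ with probability $1-O(J^2/n)$.
Independently, choose the binomial variable $|A\cap M|$ and a uniform ordering of $M$.
Let $S\cap M$ and $A\cap M$ be the initial segments of the required lengths.

These segments differ in a uniform subset of $M$ whose size $d$ satisfies $\E d=O(\sqrt n)$.
Given $d$, the sum of the $w_i$ over this subset has mean zero and variance at most $d\tau^2/|M|$.
Let $\lambda=n^{-1/8}\tau$. By Chebyshev's inequality, $|\vx(S)-X|\le\lambda$ with probability $1-o(1)$.
If $\tau=0$, we are done.

Otherwise it remains to show that $\P(|X|\le\lambda)=o(1)$.
If $|w_i|\le\lambda$ for all $i\in M$, then $\sum_i\min\{w_i^2/\lambda^2,1\}\ge n^{1/4}$.
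If not, then the first $J$ or the last $J$ weights all exceed $\lambda$ in absolute value, so this sum is at least $J$.
In both cases Lemma~\ref{lma:esseen} gives $\P(|X|\le\lambda)=O(J^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:4k}, we may assume that $7k/2\le n<4k$, so $p=k/n\in[\frac14,\frac27]$.
Suppose that at most $\binom{n-1}{k-1}$ of the $k$-sets are nonnegative and that some $k$-set containing $1$ is negative.
It suffices to contradict this for large $k$.
Subtracting the mean from each $x_i$ preserves both assumptions, so assume that $\sum_ix_i=0$.

Let $\beta'>0$ be the proportion of negative sets among the $k$-sets containing $1$.
Let $\gamma'$ be the proportion of nonnegative sets among the other $k$-sets.
Our assumption gives $\gamma'\le\rho\beta'$, where $\rho=k/(n-k)$.

On the $k$-subsets $Q$ of $\{2,\dots,n\}$, define
\[
\psi(Q)=\one_{\vx(Q)\ge0},\qquad \varphi(Q)=\tfrac1k\,\big|\{i\in Q:\vx(Q)-x_i+x_1<0\}\big| .
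\]
Then $\E\varphi=\beta'$ and $\E\psi=\gamma'$. Since $x_1$ is the largest term, $\varphi\psi=0$.
Let $K$ average over the $k$-subsets of $\{2,\dots,n\}$ disjoint from $Q$.
Its eigenvalues on mean-zero functions are the Kneser eigenvalues $(-1)^j\binom kj/\binom{n-k-1}j$ for $1\le j\le k$ (see~\cite{L}).
They lie in $[-\rho_1,\rho_1^2]$, where $\rho_1=k/(n-k-1)=\rho+o(1)$ and $\rho_1\ge\rho$.

Choose a uniform $k$-set containing $1$, and then a uniform $k$-set disjoint from it.
By symmetry, $\langle\varphi,K\psi\rangle$ is the probability that the first set is negative and the second is nonnegative.
The complement of a negative set has positive sum, so Lemma~\ref{lma:ikt} with $N=n-k$ gives
\[
\langle\varphi,K\psi\rangle\ge(1-\rho-o(1))\,\rho_1\beta' .
\]
Lemma~\ref{lma:spectral}, with $\rho_1$ in place of $\rho$, shows that $\beta'\ge0.194-o(1)$.

Let $X$ be the $p$-sum from Lemma~\ref{lma:couple}. Its largest weight is $w_1$, and
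\[
\P(X<0\mid\xi_1=1)\ge0.194-o(1),\qquad\P(X\ge0)\le p+o(1).
\]
By Theorem~\ref{thm:bern}, the hypothesis of Proposition~\ref{prop:step} on shorter sums holds.
So $\P(X\ge0)\ge p+\varepsilon$ for large $k$, a contradiction.
\end{proof}

\section{The Remaining Range and Conclusions}\label{sec:end}

Theorem~\ref{thm:main} and the example in the introduction give
\[
3.1478\ldots\le\liminf_{k\to\infty}\frac{f(k)}k\le\limsup_{k\to\infty}\frac{f(k)}k\le3.5 .
\]
By the duality observed by Ruci\'nski (see~\cite{AHS}), the theorem has a consequence for hypergraphs.
When $k\ge k_0$ and $n\ge7k/2$, a $k$-uniform hypergraph on $n$ vertices with more than $\binom{n-1}k$ edges has a perfect fractional matching.

Conjecture~\ref{conj:hs} remains open, and our argument falls short of it in two ways.
First, merging has no exact counterpart for sets of fixed size, so we obtain nothing for small $k$, and we have not computed $k_0$.
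Second, the estimates have little room beyond $p=2/7$.
At $p=3/10$ the proof of Lemma~\ref{lma:spectral} gives only $\beta\ge0.13$, which is too weak for Cases 2 and 3.
At the conjectured threshold, three equal negative weights become a second extremal example, so Case 1 would also need an exact treatment.

\end{document}
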